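\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hk}{\widehat{\kappa}}
\newcommand{\bks}{\backslash}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Ideal}{\operatorname{Ideal}}
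\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{External zonotopal algebra beyond incremental assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Key words.} Zonotopal algebra, power ideals, Hilbert series,
matroids, Tutte polynomial, partial fractions, iterated residues, poset
homology.

\smallskip
\noindent{\bf AMS subject classification.} 13F20, 13D40, 05B35, 05E45, 52C35,
41A63.\par}

\begin{abstract}
Li and Ron attach a polynomial space to a vector configuration and an integer
assignment on its flats. They find its dimension, bases and dual when the
assignment is solid and incremental. We find the dimension and a homogeneous
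basis for every assignment, and determine exactly when their dimension formula
and duality hold. We then study the power ideal whose exponents are given by the
assignment. For every solid assignment its kernel splits over the flats. When
incrementality fails by at most one, we express the Hilbert series through Tutte
polynomials and Betti numbers of posets. The bound one is optimal. In
particular, the Hilbert series of the $k$th zonotopal algebra is a matroid
invariant if and only if $k\ge-2$, which settles the remaining cases
$k=-3,-4,-5$.
\end{abstract}

\section{Introduction}

{\bf General.} Zonotopal algebra \cite{HR} studies spaces of polynomials that
are built from a multiset of vectors, and whose Hilbert series can be read off
its matroid. Such a space typically has three descriptions. It is spanned by
products of linear forms, it is a complement of an ideal generated by such
products, and it is the kernel of an ideal generated by powers of linear forms.
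Li and Ron \cite{LR} developed the first two descriptions for spaces that depend
on an integer assignment $\kappa$, under two hypotheses on $\kappa$. We compute
their space without either hypothesis, and find exactly when the three
descriptions agree. We then follow the third description further, up to the
threshold at which the matroid ceases to determine the answer.

\bigskip\noindent
{\bf Notation and the central theory.} Throughout, $X$ is a multiset of $N$
nonzero vectors in $\R^n$. It need not span. We put $\Pi:=\C[t_1,\dots,t_n]$, and
write $\Pi_k$ for the polynomials of degree at most $k$, so that $\Pi_k=0$ for
$k<0$. Let $p_x(t):=x\cdot t$ and $p_Z:=\prod_{x\in Z}p_x$. The {\it kernel} of
an ideal consists of the polynomials annihilated by $p(D)$ for all $p$ in the
ideal.

For $Z\subset X$, let $r(Z)$ be its rank and $\cl Z:=X\cap\Span Z$ its closure.
The letters $E,F,G$ denote flats, i.e., closed subsets. A flat $F$ is
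{\it non-spanning} if $r(F)<n$. We write $T_F$ for its Tutte polynomial,
$\Pi^0_j(F^\perp)$ for the homogeneous polynomials of degree $j$ in the forms
$p_\eta$, $\eta\perp F$, and
$$d_j(F):=\dim\Pi_j^0(F^\perp).$$
This number depends only on $j$ and $n-r(F)$. If $F$ spans, it is $1$ for $j=0$
and $0$ for $j>0$.

Suppose for the moment that $X$ spans, and let $\B(X)$ be its set of bases. The
central space and ideal are
$$\cP(X):=\Span\{p_{X\bks Z}\mid r(Z)=n\},\qquad
\cJ(X):=\Ideal\{p_{X\bks Z}\mid r(Z)<n\}.$$
Given a linear order $\prec$ on $X$ and $B\in\B(X)$, set
$$X(B):=\{x\in X\bks B\mid x\notin\Span\{b\in B\mid b\prec x\}\}.$$

\begin{theorem}[\cite{DR}]\label{DR}
If $X$ spans, then $\cP(X)\oplus\cJ(X)=\Pi$, and the polynomials $p_{X(B)}$,
$B\in\B(X)$, are a basis of $\cP(X)$.
\end{theorem}

It follows that $\Hilb\cP(X)=q^{N-n}T_X(1,1/q)$. For a flat $G$ of an arbitrary
$X$, the spaces $\cP(G)$ and $\cJ(G)$ are formed inside $\Span G$. Functions on
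$\Span G$ are regarded as functions on $\R^n$ that are constant along $G^\perp$.

\bigskip\noindent
{\bf Assignments and external spaces.} An {\it assignment} is an integer-valued
function $\kappa$ on the flats of $X$, with $\kappa(X)\ge0$ if $X$ spans. We
extend it to all subsets by $\kappa(Z):=\kappa(\cl Z)$, and put
$$m(Z):=\kappa(Z)+n-r(Z).$$

\begin{definition}
An assignment $\kappa$ is {\bf solid} if $\kappa(F)\le\kappa(G)$ whenever
$F\subset G$. It is {\bf weakly solid} if this holds whenever $F\subset G$ and
$G$ is non-spanning. Its {\bf defect} is
$$\delta(\kappa):=\max_{F\subset G}\,\bigl(m(G)-m(F)\bigr)\ \ge 0.$$
It is {\bf incremental} if $\delta(\kappa)=0$, that is, if
$\kappa(Z\cup x)\le\kappa(Z)+1$ for all $Z$ and $x$.
\end{definition}

The terms solid and incremental, and the following objects, come from \cite{LR}.
The first is
$$\cP_\kappa:=\sum_{Z\subset X}p_{X\bks Z}\,\Pi_{\kappa(Z)}.$$
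Next, choose a sufficiently long finite sequence $Y=(y_1,y_2,\dots)$ such that no
$y\in Y$ is in the span of fewer than $n$ other vectors of $X':=X\cup Y$. Order
$X'$ with $X$ first, followed by $y_1,y_2,\dots$. Let
$Y_i:=\{y_1,\dots,y_i\}$, which is empty for $i\le0$, and put
\begin{align*}
\B_\kappa&:=\{B\in\B(X')\mid B\cap Y\subset Y_{m(B\cap X)}\},\\
\cJ_\kappa&:=\Ideal\{p_Z\mid Z\subset X'\text{ meets every }B\in\B_\kappa\},
\qquad \cD_\kappa:=\ker\cJ_\kappa.
\end{align*}
By the choice of $Y$,
\begin{equation}\label{count}
\#\B_\kappa=\sum_I\binom{\kappa(I)+n-\#I}{n-\#I},
\end{equation}
where $I$ runs over the independent subsets of $X$ with $\kappa(I)\ge0$. A
theorem of de Boor and Ron \cite{BR}, valid for any set of bases, gives
\begin{equation}\label{BR}
\dim\Pi/\cJ_\kappa=\dim\cD_\kappa\ge\#\B_\kappa.
\end{equation}

\begin{theorem}[\cite{LR}]\label{LR}
Let $\kappa\ge0$ be solid and incremental. Then $\dim\cP_\kappa=\#\B_\kappa$, the
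polynomials $p_{X'(B)}$, $B\in\B_\kappa$, are a basis of $\cP_\kappa$, and
$\cP_\kappa\oplus\cJ_\kappa=\Pi$.
\end{theorem}

Li and Ron also give an inhomogeneous basis and a Lagrange basis in this case.
For $\kappa$ that is only solid they prove
$\dim\cP_\kappa\ge\dim\cD_\kappa=\#\B_\kappa$, and show that the inequality can
be strict. Lenz \cite{L16} extended the duality to forward exchange matroids. His
$\cP$-space is by definition the span of the polynomials $p_{X'(B)}$, so it
does not describe $\cP_\kappa$ when the inequality is strict.

\bigskip\noindent
{\bf Power ideals.} For $\eta\in\R^n\bks0$ let
$F_\eta:=\{x\in X\mid x\cdot\eta=0\}$. We define
$$\cI_\kappa:=\Ideal\{p_\eta^{\,\#(X\bks F_\eta)+\kappa(F_\eta)+1}\mid\eta\ne0\},
\qquad\cK_\kappa:=\ker\cI_\kappa,$$
reading a power with nonpositive exponent as $1$. The spaces $\cK_\kappa$ and
$\Pi/\cI_\kappa$ have the same Hilbert series. They do not depend on the value of
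$\kappa$ at a spanning flat. By the {\it constant assignment} $k$ we mean the one
equal to $k$ on non-spanning flats, and to $0$ on $X$ if $X$ spans.

Let $X$ span. Then $\Pi/\cI_k$ is called the $k$th zonotopal algebra. Its Hilbert
series is a matroid invariant for $k\ge-2$ \cite{AP10,HR,AP15}. We shall use the
case $k=-2$, the internal space $\cP_-(X):=\cK_{-2}$, for which
\begin{equation}\label{internal}
\Hilb\cP_-(X)=q^{N-n}\,T_X(0,1/q)
\end{equation}
by \cite{HR} and \cite[Lemma 1]{AP15}. Ardila and Postnikov \cite{AP15} showed
that matroid invariance fails for $k\le-6$, and left $k=-3,-4,-5$ open.

The closest earlier work on nonconstant exponents concerns $\kappa=k+\chi_U$,
where $\chi_U$ is the indicator function of an upper set $U$ of flats. The main
theorem of Lenz \cite{L12} describes $\cK_\kappa$ for $k\ge-1$, and for $k=-2$
when $U$ contains all flats of rank $n-1$. Holtz, Ron and Xu \cite{HRX} treat
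$k=-2$ when $U$ has a least element. Recently Crowley and Larson \cite{CL}
identified every $\cK_\kappa$ with the sections of a line bundle on the augmented
wonderful variety. They recovered the formulas for constant $k\ge-2$, and many of
the hierarchical ones, from vanishing theorems.

\bigskip\noindent
{\bf Our results.} The {\it incremental hull} of $\kappa$ is
$$\hk(F):=\max_{G\supset F}\,\bigl(\kappa(G)-r(G)+r(F)\bigr).$$
It is the smallest incremental assignment that is at least $\kappa$. Our first
theorem puts no condition on $\kappa$.

\begin{theorem}\label{thmP}
For every assignment $\kappa$,
$$\cP_\kappa=\cP_{\hk}=\bigoplus_G\bigoplus_{j=0}^{\hk(G)}
p_{X\bks G}\,\cP(G)\,\Pi^0_j(G^\perp).$$
The polynomials $p_{X'(B)}$, $B\in\B_{\hk}$, are a basis of $\cP_\kappa$. In
particular $\dim\cP_\kappa=\#\B_{\hk}$, and
$$\Hilb\cP_\kappa=\sum_Gq^{N-r(G)}\,T_G(1,1/q)\sum_{j=0}^{\hk(G)}d_j(G)\,q^j.$$
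If $\kappa$ is solid, then so is $\hk$.
\end{theorem}

Thus, for every solid $\kappa\ge0$, all the conclusions of \cite{LR} hold for
$\cP_\kappa$ once $\B_\kappa$ is replaced by $\B_{\hk}$. In particular, the dual
of $\cP_\kappa$ is $\cD_{\hk}$. The next theorem says when no replacement is
needed.

\begin{theorem}\label{thmiff}
For an assignment $\kappa\ge-1$ the following are equivalent:
\begin{itemize}
\item[(a)] $\kappa$ is weakly solid and incremental;
\item[(b)] $\dim\cP_\kappa=\#\B_\kappa$ and $\cP_\kappa\oplus\cJ_\kappa=\Pi$;
\item[(c)] $\cP_\kappa=\cK_\kappa$.
\end{itemize}
The equality $\dim\cP_\kappa=\#\B_\kappa$ alone holds if and only if $\kappa$ is
incremental.
\end{theorem}

For positive defect, $\cK_\kappa$ is in general a new space. It still splits over
the flats. Write $\cK_{\kappa-j}(G)$ for the kernel formed from $G$, inside
$\Span G$, with the values $\kappa(F)-j$ on the flats $F\subsetneq G$.

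\begin{theorem}\label{thmK}
For every weakly solid assignment $\kappa$,
$$\cK_\kappa=\bigoplus_G\bigoplus_{j=0}^{\kappa(G)}
p_{X\bks G}\,\bigl(\cP(G)\cap\cK_{\kappa-j}(G)\bigr)\,\Pi^0_j(G^\perp).$$
\end{theorem}

To evaluate the summands, we define numbers $\beta(F,G)$ for $F\subset G$. Put
$\beta(G,G):=1$, and $\beta(F,G):=0$ if $m(F)<m(G)$. In the remaining cases,
$\beta(F,G)$ is the reduced Betti number over $\C$, in dimension $r(G)-r(F)-2$,
of the order complex of the poset
$$\{E\mid F\subsetneq E\subsetneq G,\ m(E)\ge m(G)\}.$$
As usual, the empty complex has reduced Betti number $1$ in dimension $-1$.

\begin{theorem}\label{thmone}
If $\kappa$ is weakly solid and $\delta(\kappa)\le1$, then
$$\Hilb\cK_\kappa=\sum_{G:\,\kappa(G)\ge0}q^{N-r(G)}\Bigl(
T_G(1,1/q)\sum_{j=0}^{\kappa(G)-1}d_j(G)\,q^j
+d_{\kappa(G)}(G)\,q^{\kappa(G)}\sum_{F\subset G}\beta(F,G)\,T_F(0,1/q)\Bigr).$$
In particular, this series depends only on $n$, $\kappa$ and the matroid of $X$.
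\end{theorem}

Neither hypothesis of Theorem \ref{thmone} can be dropped, and the bound on the
defect cannot be raised.

\begin{theorem}\label{thmtwo}
In each of the following cases there are two configurations with the same matroid
and the same assignment $\kappa$, for which the Hilbert series of $\cK_\kappa$
differ:
\begin{itemize}
\item[(i)] $X$ spans $\R^6$, and $\kappa$ is any prescribed constant $k\le-3$;
\item[(ii)] $\kappa$ is nonnegative and solid, and $\delta(\kappa)=2$;
\item[(iii)] $\kappa$ is nonnegative and incremental, but not weakly solid.
\end{itemize}
\end{theorem}

\noindent
We add some comments on the scope of these results.

1. Condition (a) is weaker than the hypothesis of Theorem \ref{LR}, even for
$\kappa\ge0$. For spanning $X$, that hypothesis forces the values on flats of
rank $n-1$ to differ by at most one. But (a) holds for four vectors in general
position in $\R^3$, with $\kappa(X)=0$ and $\kappa(F)=\#(F\cap\{x_1,x_2\})$
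otherwise.

2. Theorem \ref{thmone} applies to every weakly solid assignment whose values on
non-spanning flats lie in $\{k,k+1,k+2\}$ for some $k\ge-2$ (put $\kappa(X)=0$ if
$X$ spans). So it covers $k+\chi_U$ for all $k\ge-2$ and {\it all} upper sets
$U$. It also allows internal, central and external exponents in the same ideal.

3. Theorem \ref{thmtwo}(i) closes the gap left in \cite{AP15}. The constant
assignments $-2$ and $-3$ have defects $1$ and $2$.

4. One can define $\cP_\kappa$ for an arbitrary function $\kappa$ on $2^X$.
Example \ref{exspan} shows that no matroidal formula exists at that level of
generality.

5. We do not construct a $\cD$-space dual to $\cK_\kappa$ for general assignments
of defect one.

\begin{example}
Let $X$ consist of $N\ge4$ vectors in general position in $\R^3$, and let $\Gamma$
be a simple graph with vertex set $X$. Put $\kappa(X)=0$, $\kappa=-1$ on the edges
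of $\Gamma$, and $\kappa=-2$ on all other flats. The defect is at most one. In
Theorem \ref{thmone} only $G=X$ and $F\in\{\emptyset,X\}$ contribute, and the
order complex for $F=\emptyset$ is the barycentric subdivision of $\Gamma$. Hence
$$\Hilb\cK_\kappa=\Hilb\cP_-(X)+b_1(\Gamma)\,q^{N-3},$$
where $b_1(\Gamma)$ is the cycle rank of $\Gamma$.
\end{example}

\section{Decomposition and analysis of $\cP_\kappa$}

This section proves Theorem \ref{thmP}. It is convenient to divide by $p_X$ and to
work in the space of rational functions $\cR:=p_X^{-1}\Pi$.

Given a flat $G$, we write $t=u+w$, with $u\in\Span G$ and $w\in G^\perp$, and put
$$\cR(G):=\{f(u)/p_G\mid f\text{ a polynomial}\},\qquad
\cC(G):=p_G^{-1}\cP(G)=\Span\{1/p_Z\mid\cl Z=G\}.$$
By Theorem \ref{DR} there is a projection $\pi_G:\cR(G)\to\cC(G)$ that annihilates
$f(u)/p_Z$ whenever $Z\subset G$ and $\cl Z\ne G$.

Let $\cQ_j$ be the space of rational functions of $w$ that are homogeneous of
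degree $j$. Since $u$ and $w$ are independent variables, we identify
$\cR(G)\otimes\cQ_j$ with the span of the corresponding products. Each
$\phi\in\cR$ has a Laurent expansion at $s=\infty$,
\begin{equation}\label{laurent}
\phi(u+sw)=\sum_j\phi^{[j]}(u,w)\,s^j,\qquad\phi^{[j]}\in\cR(G)\otimes\cQ_j.
\end{equation}
It is obtained by substituting
\begin{equation}\label{geom}
\frac1{p_x}=\sum_{i\ge0}\frac{(-p_x(u))^i}{p_x(w)^{i+1}},\qquad x\in X\bks G,
\end{equation}
and collecting terms by their degree in $w$. We define
$$\rho_{G,j}\phi:=(\pi_G\otimes\id)\,\phi^{[j]}.$$
For $\phi\in\cC(G')\,\Pi_i^0(G'^\perp)$ we have
\begin{equation}\label{rho}
\rho_{G,j}\phi=\begin{cases}
\phi,&G'=G\text{ and }i=j,\\
0,&G'=G\text{ and }i\ne j,\\
0,&G\not\subset G'.\end{cases}
\end{equation}
In the last case, $\phi$ is a sum of fractions $g/p_Z$ with $Z\subset G'$. Their
expansions have denominator $p_{Z\cap G}$ in the variable $u$, and $Z\cap G$ does
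not span $G$.

The following partial fraction decomposition is known in several forms; see
\cite{OT,BV,Be}. We include the proof because we need its ingredients.

\begin{lemma}\label{pf}
$\cR=\bigoplus_G\bigoplus_{j\ge0}\cC(G)\,\Pi^0_j(G^\perp)$.
\end{lemma}

\begin{proof}
Let $Z\subset X$, $G=\cl Z$ and $g\in\Pi$. The forms $p_x$, $x\in Z$, generate the
ideal of $G^\perp$. Hence
\begin{equation}\label{reduce}
\frac g{p_Z}=\frac{g(w)}{p_Z}+\sum_{x\in Z}\frac{g_x}{p_{Z\bks x}},
\qquad\deg g_x\le\deg g-1.
\end{equation}
Induction on $\#Z$ shows that the summands span $\cR$. Given a nontrivial relation
among them, take $G$ maximal among the flats that occur in it. Applying the maps
$\rho_{G,j}$ and using (\ref{rho}) gives a contradiction.
\end{proof}

We also record the shape of $X'(B)$. Let $B=I\cup J\in\B(X')$, with $I\subset X$
and $J\subset Y$. Let $l$ be the largest index that occurs in $J$, and $l=0$ if
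$J$ is empty. The order on $X'$ and the general position of $Y$ give
\begin{equation}\label{shape}
I\subset X\bks X'(B)\subset\cl I,\qquad X'(B)\cap Y=Y_l\bks J.
\end{equation}
Moreover, $B\in\B_\kappa$ if and only if $\#(Y_l\bks J)\le\kappa(I)$.

\begin{proof}[Proof of Theorem \ref{thmP}]
Clearly $\cP_\kappa\subset\cP_{\hk}$. For the converse, let $Z\subset X$, and choose
$G\supset Z$ with $\hk(Z)=\kappa(G)-c$, where $c=r(G)-r(Z)$. Choose $A\subset G\bks Z$
with $\#A=c$ and $\cl(Z\cup A)=G$. Then
$$p_{X\bks Z}\,\Pi_{\hk(Z)}=p_{X\bks(Z\cup A)}\,p_A\,\Pi_{\kappa(G)-c}
\subset p_{X\bks(Z\cup A)}\,\Pi_{\kappa(Z\cup A)}\subset\cP_\kappa.$$

Now apply (\ref{reduce}) with $\deg g\le\hk(Z)$. Since $\hk$ is incremental,
$\deg g_x\le\hk(Z\bks x)$. Induction on $\#Z$ gives
$$p_X^{-1}\cP_{\hk}\subset\sum_G\sum_{j=0}^{\hk(G)}\cC(G)\,\Pi^0_j(G^\perp).$$
The reverse inclusion is immediate, and the sum is direct by Lemma \ref{pf}. The
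Hilbert series follows from Theorem \ref{DR}. Since $\dim\cP(G)$ is the number of
independent sets with closure $G$, (\ref{count}) gives
$\dim\cP_\kappa=\#\B_{\hk}$. The polynomials $p_{X'(B)}$, $B\in\B_{\hk}$, lie in
$\cP_{\hk}$ by (\ref{shape}), and are linearly independent by Theorem \ref{DR}. So
they are a basis.

Finally, let $\kappa$ be solid and $F\subset F'$. For $G\supset F$ put
$G':=\cl(G\cup F')$. Then $\kappa(G')\ge\kappa(G)$, and
$r(G')-r(F')\le r(G)-r(F)$ by submodularity. Hence $\hk(F')\ge\hk(F)$.
\end{proof}

\section{Decomposition and analysis of $\cK_\kappa$}

Our aim here is Theorem \ref{thmK}. In other words, we show that for weakly solid
$\kappa$ the space $p_X^{-1}\cK_\kappa$ is compatible with the decomposition of
Lemma \ref{pf}.

For a flat $F$ and a rational function $\phi$, let $\deg_F\phi$ be the degree of
$\phi$ in the variables of $F^\perp$, with $\deg_F0=-\infty$. It is additive on
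products, and the degree of a sum is at most the largest degree of a term. For
$x\in X$, $\deg_Fp_x$ is $0$ if $x\in F$ and $1$ otherwise. The vectors $\eta$ with
$F_\eta=F$ are dense in $F^\perp$, so a polynomial $f$ is annihilated by
$p_\eta(D)^{a+1}$ for all these $\eta$ exactly when $\deg_Ff\le a$. Therefore
$\cK_\kappa=p_X\cR_\kappa$, where
$$\cR_\kappa:=\{\phi\in\cR\mid\deg_F\phi\le\kappa(F)\text{ for all non-spanning }F\}.$$
Likewise, we put
$$\cR_{\kappa-j}(G):=\{\psi\in\cR(G)\mid\deg_F\psi\le\kappa(F)-j\text{ for all }
F\subsetneq G\},\qquad\cC_{\kappa-j}(G):=\cC(G)\cap\cR_{\kappa-j}(G).$$
Theorem \ref{thmK} then reads
\begin{equation}\label{Rdec}
\cR_\kappa=\bigoplus_G\bigoplus_{j=0}^{\kappa(G)}\cC_{\kappa-j}(G)\,\Pi^0_j(G^\perp).
\end{equation}

We shall use two estimates:
\begin{align}
\deg_F\psi&\le\deg_{F\cap G}\psi&&\text{for }\psi\in\cR(G)\text{ and any }F,\label{meet}\\
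\deg_F\psi&\le r(F)-r(G)&&\text{for }\psi\in\cC(G)\text{ and }F\subset G.\label{central}
\end{align}
For (\ref{meet}), the denominator $p_G$ has the same degree on both sides, and the
numerator satisfies the inequality because $F^\perp\subset(F\cap G)^\perp$. For
(\ref{central}), a set that spans $G$ has at least $r(G)-r(F)$ elements outside
$F$.

\begin{lemma}\label{lift}
If $\kappa$ is weakly solid, the right side of (\ref{Rdec}) lies in $\cR_\kappa$.
\end{lemma}

\begin{proof}
Let $\psi\in\cC_{\kappa-j}(G)$ and $g\in\Pi^0_j(G^\perp)$, with $j\le\kappa(G)$. Let
$F$ be non-spanning. If $G\subset F$, then
$\deg_F(\psi g)\le j\le\kappa(G)\le\kappa(F)$. Otherwise $F\cap G\subsetneq G$, and
(\ref{meet}) gives $\deg_F(\psi g)\le\kappa(F\cap G)\le\kappa(F)$.
\end{proof}

\begin{lemma}\label{expand}
Let $\phi\in\cR_\kappa$, and expand it as in (\ref{laurent}) with respect to a
non-spanning flat $G$. Then $\phi^{[j]}=0$ for $j>\kappa(G)$, and
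$\phi^{[j]}\in\cR_{\kappa-j}(G)\otimes\cQ_j$ for all $j$.
\end{lemma}

\begin{proof}
The first claim restates $\deg_G\phi\le\kappa(G)$. Let $F\subsetneq G$. Since
$G^\perp\subset F^\perp$, the degree $\deg_F$ is the total degree in $w$ and in some
of the $u$-coordinates. So every $w$-homogeneous component of the polynomial
$p_X\phi$ has $\deg_F$ at most $\#(X\bks F)+\kappa(F)$. Every term of (\ref{geom})
has $\deg_F\le-1$, and $\deg_F(1/p_G)=-\#(G\bks F)$. Now $\phi^{[j]}$ is a finite sum
of products of one such component, the factor $1/p_G$, and one term of (\ref{geom})
for each $x\in X\bks G$. Hence $\deg_F\phi^{[j]}\le\kappa(F)$.

Write $\phi^{[j]}=\sum_i\psi_i(u)e_i(w)$ with linearly independent $e_i\in\cQ_j$.
Clearing denominators shows that $\deg_F\phi^{[j]}=j+\max_i\deg_F\psi_i$. Thus
$\deg_F\psi_i\le\kappa(F)-j$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmK}]
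We prove (\ref{Rdec}) by induction on $n$, the case $n=0$ being trivial. Let $G$ be
non-spanning. The induction hypothesis applies to $G$ inside $\Span G$, with the
values $\kappa(F)-j$ on the flats $F\subsetneq G$. In the resulting decomposition
of $\cR_{\kappa-j}(G)$, the map $\pi_G$ annihilates the summands of all flats other
than $G$. Consequently
\begin{equation}\label{proj}
\pi_G\,\cR_{\kappa-j}(G)\subset\cC_{\kappa-j}(G).
\end{equation}

Take $\phi\in\cR_\kappa$, and write $\phi=\sum\phi_{G,j}$ as in Lemma \ref{pf}. We
claim that, for every non-spanning $G$,
\begin{equation}\label{claim}
\phi_{G,j}\in\cC_{\kappa-j}(G)\,\Pi^0_j(G^\perp),\qquad\phi_{G,j}=0\text{ for }j>\kappa(G).
\end{equation}
We argue by descending induction on $G$. Let $\phi'$ be obtained from $\phi$ by
removing the components of all non-spanning flats that strictly contain $G$. These
components satisfy (\ref{claim}), so $\phi'\in\cR_\kappa$ by Lemma \ref{lift}. If
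$X$ spans, then $\deg_G\phi_{X,0}<0$ by (\ref{central}), so $\phi_{X,0}$ contributes
nothing to the coefficients $\phi'^{[j]}$ with $j\ge0$. Hence (\ref{rho}) gives
$$\phi_{G,j}=\rho_{G,j}\phi',\qquad j\ge0.$$
By Lemma \ref{expand} and (\ref{proj}), this vanishes for $j>\kappa(G)$ and lies in
$\cC_{\kappa-j}(G)\otimes\cQ_j$. It also lies in $\cC(G)\otimes\Pi^0_j(G^\perp)$, and
(\ref{claim}) follows.

If $X$ does not span, we are done. If it does, then $\phi_{X,0}$ is $\phi$ minus
components that lie in $\cR_\kappa$. So
$\phi_{X,0}\in\cC(X)\cap\cR_\kappa=\cC_\kappa(X)$.
\end{proof}

\section{Assignments of defect zero}

We now prove Theorem \ref{thmiff}. The following proposition is an instance of the
forward exchange duality of Lenz \cite{L16}; we give the short direct argument.

\begin{proposition}\label{dual}
If $\kappa\ge-1$ is weakly solid, then
$\Pi=\Span\{p_{X'(B)}\mid B\in\B_\kappa\}\oplus\cJ_\kappa$.
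\end{proposition}

\begin{proof}
Since $\cJ(X')\subset\cJ_\kappa$, Theorem \ref{DR} and (\ref{BR}) reduce the claim
to showing that $p_{X'(B)}\in\cJ_\kappa$ for $B\in\B(X')\bks\B_\kappa$. Write
$B=I\cup J$ as in (\ref{shape}), and put $k:=\kappa(I)$. Then $I$ does not span, and
$l>m(I)$. So $Y_{m(I)}$ contains at most $n-\#I-1$ elements of $J$, and therefore at
least $k+1$ elements of $X'(B)$.

Suppose that $I_1\cup J_1\in\B_\kappa$, with $I_1\subset X$ and $J_1\subset Y$, is
disjoint from $X'(B)$. Then $I_1\subset\cl I$, so $\kappa(I_1)\le k$. Thus
$J_1\subset Y_{k+n-\#I_1}$. This set contains $Y_{m(I)}$, so it has at most
$n-\#I_1-1$ elements outside $X'(B)$. But $\#J_1=n-\#I_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmiff}]
The assignments $\kappa$ and $\hk$ agree at $X$. For $c\ge1$, the number
$\binom{k+c}{c}$ is strictly increasing in $k\ge-1$. So (\ref{count}) and Theorem
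\ref{thmP} show that $\dim\cP_\kappa=\#\B_\kappa$ exactly when $\kappa=\hk$. This is
the last assertion.

\smallskip
(a)$\Rightarrow$(b). Combine Theorem \ref{thmP} with Proposition \ref{dual}.

\smallskip
(a)$\Rightarrow$(c). For $F\subset G$ and $j\le\kappa(G)$, incrementality gives
$\kappa(F)-j\ge r(F)-r(G)$. So $\cC_{\kappa-j}(G)=\cC(G)$ by (\ref{central}), and the
decompositions in Theorems \ref{thmP} and \ref{thmK} coincide.

\smallskip
(c)$\Rightarrow$(a). Let $F\subset G$ with $G$ non-spanning, and let
$0\ne\eta\perp G$. If $\hk(F)\ge0$, then $p_\eta^{\hk(F)}/p_F$ lies in
$p_X^{-1}\cP_\kappa=\cR_\kappa$, and its $\deg_G$ is $\hk(F)$. Hence
$\hk(F)\le\kappa(G)$. This inequality is trivial if $\hk(F)=-1$. It gives weak
solidity and, for $F=G$, incrementality.

\smallskip
(b)$\Rightarrow$(a). We already know that $\kappa$ is incremental. Suppose that it
is not weakly solid. Choose a non-spanning flat $G$, maximal with the property that
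$\kappa(F)>\kappa(G)$ for some $F\subset G$. Put $k:=\kappa(G)$ and $c:=n-r(G)$. By
maximality, $\kappa\ge k+1$ on all non-spanning flats that strictly contain $G$.

Project $X\bks G$ and $Y$ orthogonally onto $G^\perp$, keeping the names of the
vectors. The sequence $Y$ remains in general position. Let $\bar\B$ and $\bar\cJ$ be
the set of bases and the ideal of the constant assignment $k+1$ there. Apply
Proposition \ref{dual} to it. The basis $\{y_{k+2},\dots,y_{k+1+c}\}\in\bar\B$ shows
that $\bar\cJ$ does not contain all forms of degree
$$e:=\#(X\bks G)+k+1.$$
So $\ker\bar\cJ$ contains a form $h\ne0$ of degree $e$. Regard $h$ as a polynomial
on $\R^n$ that is constant along $\Span G$. Then $f(D)h$ depends only on the
restriction of $f$ to $G^\perp$. We show that the nonzero functional
$f\mapsto f(D)h(0)$ vanishes on $\cP_\kappa+\cJ_\kappa$, contrary to (b).

A polynomial in $p_{X\bks Z}\Pi_{\kappa(Z)}$ restricts to zero unless $Z\supset G$.
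In that case its degree is at most $\#(X\bks Z)+k+\#(Z\bks G)=e-1$, by
incrementality. So the functional vanishes on $\cP_\kappa$.

Now let $Z\subset X'$ meet every member of $\B_\kappa$. We check that $p_Z(D)h=0$.
This is clear if $Z$ meets $G$, so assume that it does not. There are two cases.

1. $Z\supset X\bks G$. The set $Z$ meets every member of $\B_\kappa$ that extends a
basis of $F$ by vectors of $Y$. Hence $\#(Z\cap Y)\ge\kappa(F)+1\ge k+2$, and
$\deg p_Z>e$.

2. Some $x\in X\bks G$ is not in $Z$. We show that $Z$ meets every
$\bar B\in\bar\B$, so that $p_Z$ restricts to an element of $\bar\cJ$. If $\bar B$
meets $X$, then its union with a basis of $G$ belongs to $\B_\kappa$, because
$\kappa\ge k+1$ on the non-spanning flats above $G$. So $Z$ meets $\bar B$. If
$\bar B\subset Y$, replacing its last element by $x$ gives a member of $\bar\B$ that
meets $X$. The set $Z$ meets this member in an element other than $x$, hence it
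meets $\bar B$.
\end{proof}

\section{Assignments of defect one}

In this section we prove Theorem \ref{thmone}. We need to understand the subspaces
of $\cC(G)$ on which (\ref{central}) is strict for a prescribed, arbitrary set of
flats. Our tool is the iterated residue, as in \cite{Sz,BV}. A closely related
space, that of logarithmic forms with no poles along the flats that contain one
fixed vector, is studied in \cite{Pf,CP}.

\subsection{Residues and cycles}

Let $F\subset G$ and $c:=r(G)-r(F)$. By a {\it chain} from $F$ to $G$ we mean a
saturated chain of flats $\gamma=(F=E_0\subset E_1\subset\dots\subset E_c=G)$. Let
$\cH(F,G)$ be the space of linear combinations of such chains that are cycles in the
order complex of the open interval $(F,G)$. This is the reduced homology of that
complex in its top dimension $c-2$. For $c=0$ it is, by convention, spanned by the
trivial chain.

A {\it basis of $G/F$} is a set $B=\{b_1\prec\dots\prec b_c\}$ with
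$\cl(F\cup B)=G$. It defines the cycle
$$z_B:=\sum_\sigma\operatorname{sgn}(\sigma)\,\gamma_\sigma\in\cH(F,G),$$
where $\sigma$ runs over all permutations, and the $i$th flat of $\gamma_\sigma$ is
$\cl(F\cup\{b_{\sigma(1)},\dots,b_{\sigma(i)}\})$. Call $B$ {\it unbroken} if no
$x\in G\bks(F\cup B)$ lies in the span of $F\cup\{b\in B\mid b\prec x\}$. These are
the no-broken-circuit bases of $G/F$ for the reversed order. We use the theorem of
Bj\"orner \cite{Bj} that {\it the cycles $z_B$, with $B$ unbroken, are a basis of
$\cH(F,G)$}.

Orient the span of every flat. For a chain $\gamma$, let $\eta_i$ be the unit vector
in $\Span E_i\cap E_{i-1}^\perp$ that extends a positive basis of $\Span E_{i-1}$ to
a positive basis of $\Span E_i$. The map
$$\psi\mapsto\lim_{s\to\infty}s\,\psi(\,\cdot+s\eta_i)$$
sends $\cC(E_i)$ to $\cC(E_{i-1})$. Indeed, let $\cl Z=E_i$. The image of $1/p_Z$ is
$1/((b\cdot\eta_i)\,p_{Z\cap E_{i-1}})$ if $Z\bks E_{i-1}=\{b\}$, and is $0$ if
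$Z\bks E_{i-1}$ has more than one element. Let $\res_\gamma:\cC(G)\to\cC(F)$ be the
composition of these $c$ maps, and set
$$\Res_{F,G}\psi:=\sum_\gamma\res_\gamma\psi\otimes\gamma,$$
the sum being over all chains from $F$ to $G$. For $\cl Z=G$ we obtain
\begin{equation}\label{resformula}
\Res_{F,G}\frac1{p_Z}=\begin{cases}
\dfrac1{p_{Z\cap F}}\otimes\dfrac{z_B}{\det B},&\text{if $B:=Z\bks F$ has $c$ elements},\\[2mm]
0,&\text{otherwise}.\end{cases}
\end{equation}
Here $\det B$ is the determinant, in $\Span G$, of a positive orthonormal basis of
$\Span F$ followed by $B$. To see (\ref{resformula}), note that only the chains
$\gamma_\sigma$ contribute, and that for $\gamma_\sigma$ we have
$\prod_i(b_{\sigma(i)}\cdot\eta_i)=\operatorname{sgn}(\sigma)\det B$ by
triangularity. Thus $\Res_{F,G}$ maps $\cC(G)$ to $\cC(F)\otimes\cH(F,G)$. By
definition, for $F\subset E\subset G$,
\begin{equation}\label{trans}
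(\Res_{F,E}\otimes\id)\Res_{E,G}\psi\ \text{ is the part of }\Res_{F,G}\psi
\text{ carried by the chains through }E.
\end{equation}

\begin{lemma}\label{resdeg}
For $\psi\in\cC(G)$ and $F\subset G$, we have $\Res_{F,G}\psi=0$ if and only if
$\deg_F\psi<r(F)-r(G)$.
\end{lemma}

\begin{proof}
Split $t=u+w$ with respect to $F$. By (\ref{central}), the degree condition says
that $\psi^{[-c]}=0$. For $\psi=1/p_Z$, this coefficient is
$1/(p_{Z\cap F}(u)\,p_B(w))$ in the first case of (\ref{resformula}), and $0$ in the
second.

Let $\mathcal O$ be the span of the functions $1/p_B(w)$, over all bases $B$ of
$G/F$. Consider the projection of $G\bks F$ onto $F^\perp\cap\Span G$. The top
degree part of Theorem \ref{DR}, for this configuration, says that the functions
with $B$ unbroken are a basis of $\mathcal O$. Formula (\ref{resformula}), for the
same configuration, gives a linear map $\Phi$ on $\mathcal O$ with
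$\Phi(1/p_B(w))=z_B/\det B$ for all $B$. By Bj\"orner's theorem, $\Phi$ is
injective. Since $\Res_{F,G}\psi=(\id\otimes\Phi)\,\psi^{[-c]}$, the lemma follows.
\end{proof}

\subsection{Splitting the central space}

Put
$$\cC_-(F):=\{\psi\in\cC(F)\mid\Res_{E,F}\psi=0\text{ for all }E\subsetneq F\}.$$
By (\ref{trans}), it is enough to impose this for $r(E)=r(F)-1$. By Lemma
\ref{resdeg} and (\ref{central}), $\cC_-(F)$ therefore consists of the
$\psi\in\cC(F)$ with $\deg_E\psi\le-2$ for all $E\subsetneq F$. Theorem \ref{thmK},
applied to $F$ and the constant assignment $-2$, shows that
$\cC_-(F)=p_F^{-1}\cP_-(F)$. So (\ref{internal}) gives
\begin{equation}\label{Cminus}
\Hilb\cC_-(F)=q^{-r(F)}\,T_F(0,1/q).
\end{equation}
For $F\subset G$ define
$$\cA(F,G):=\Span\{\psi/p_B\mid\psi\in\cC_-(F),\ B\text{ an unbroken basis of }G/F\}
\subset\cC(G).$$

\begin{lemma}\label{split}
Let $E$ and $F$ be flats contained in $G$.
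\begin{itemize}
\item[(i)] $\Res_{F,G}$ maps $\cA(F,G)$ bijectively onto $\cC_-(F)\otimes\cH(F,G)$.
\item[(ii)] If $F\not\subset E$, then $\Res_{E,G}$ annihilates $\cA(F,G)$.
\item[(iii)] If $F\subset E$, then $\Res_{E,G}$ maps $\cA(F,G)$ into
$\cA(F,E)\otimes\cH(E,G)$.
\item[(iv)] $\cC(G)=\bigoplus_{F\subset G}\cA(F,G)$.
\end{itemize}
\end{lemma}

On the level of Hilbert series, (iv) is a case of the convolution formula of Kook,
Reiner and Stanton \cite{KRS}.

\begin{proof}
(i) By (\ref{resformula}), $\Res_{F,G}(\psi/p_B)=\psi\otimes z_B/\det B$. Apply
Bj\"orner's theorem.

(ii) Let $\psi\in\cC_-(F)$. Since $E\cap F\subsetneq F$, (\ref{meet}) and Lemma
\ref{resdeg} give $\deg_E\psi<r(E\cap F)-r(F)$. Also
$\#(B\cap E)\le r(E\cup F)-r(F)\le r(E)-r(E\cap F)$, so
$$\deg_E(1/p_B)\le r(F)-r(G)+r(E)-r(E\cap F).$$
Adding, we get $\deg_E(\psi/p_B)<r(E)-r(G)$, and Lemma \ref{resdeg} applies.

(iii) By (\ref{resformula}), $\Res_{E,G}(\psi/p_B)$ vanishes unless $B\cap E$ is a
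basis of $E/F$. In that case it is a multiple of
$(\psi/p_{B\cap E})\otimes z_{B\bks E}$, and $B\cap E$ is unbroken because $B$ is.

(iv) Given a nontrivial relation among the summands, take $F$ minimal among the
flats that occur and apply $\Res_{F,G}$. This contradicts (i) and (ii), so the sum
is direct. Now let $\psi\in\cC(G)$, and go through the flats $F\subset G$ in order of
increasing rank. Suppose that $\Res_{E,G}\psi=0$ for all flats $E$ before $F$. By
(\ref{trans}), $\Res_{F,G}\psi\in\cC_-(F)\otimes\cH(F,G)$. By (i), we can make it
vanish by subtracting an element of $\cA(F,G)$ from $\psi$. By (ii), the earlier
residues stay zero. After the last step, $\psi=\Res_{G,G}\psi=0$.
\end{proof}

For a set $S$ of flats strictly contained in $G$, let $\cH_S(F,G)\subset\cH(F,G)$
consist of the cycles supported on chains that contain no member of $S$. In
particular, $\cH_S(F,G)=0$ if $F\in S$.

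\begin{proposition}\label{semi}
For every such $S$, the space
$$\{\psi\in\cC(G)\mid\deg_E\psi<r(E)-r(G)\text{ for all }E\in S\}$$
is isomorphic to $\bigoplus_{F\subset G}\cC_-(F)\otimes\cH_S(F,G)$. Its Hilbert series
is
$$q^{-r(G)}\sum_{F\subset G}\dim\cH_S(F,G)\,T_F(0,1/q).$$
\end{proposition}

\begin{proof}
Write $\psi=\sum_F\psi_F$ as in Lemma \ref{split}(iv), and let $E\in S$. By (ii),
$\Res_{E,G}\psi=\sum_{F\subset E}\Res_{E,G}\psi_F$. By (iii), and (iv) for $E$, these
terms lie in independent subspaces. So the sum vanishes if and only if each term
does. By (i) for the pair $F\subset E$, together with (\ref{trans}), the term
$\Res_{E,G}\psi_F$ vanishes if and only if no chain through $E$ occurs in
$\Res_{F,G}\psi_F$.

In view of Lemma \ref{resdeg}, $\psi$ therefore belongs to our space exactly when
$\Res_{F,G}\psi_F\in\cC_-(F)\otimes\cH_S(F,G)$ for all $F$. The isomorphism follows
from (i). Division by $p_B$ lowers the degree by $r(G)-r(F)$, so (\ref{Cminus}) gives
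the Hilbert series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmone}]
Consider a summand of (\ref{Rdec}), and let $E\subsetneq G$. Since $j\le\kappa(G)$
and $\delta(\kappa)\le1$,
$$\kappa(E)-j\ge r(E)-r(G)-1,$$
with equality exactly when $j=\kappa(G)$ and $m(E)<m(G)$. When the inequality is
strict, the condition at $E$ holds on all of $\cC(G)$, by (\ref{central}). So for
$j<\kappa(G)$ we have $\cC_{\kappa-j}(G)=\cC(G)$, whose Hilbert series is
$q^{-r(G)}T_G(1,1/q)$. For $j=\kappa(G)$, the space $\cC_{\kappa-j}(G)$ is that of
Proposition \ref{semi}, with
$$S=\{E\subsetneq G\mid m(E)<m(G)\}.$$
For this $S$ we have $\dim\cH_S(F,G)=\beta(F,G)$, since cycles and homology agree in
dimension $r(G)-r(F)-2$, above which there are no simplices. Multiplying by $d_j(G)q^j$
and by $q^N$, and summing, gives the formula.
\end{proof}

\section{Assignments of defect two, and other limits of the theory}

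It remains to prove Theorem \ref{thmtwo}. As in \cite{AP15}, we detect the failure
in (i) in degree one, and we pass to smaller $k$ by adding generic vectors. The
difference is the starting pair. It realizes the frame and lift matroids \cite{Za}
of $K_{3,3}$, and is Gale dual to a pair of nine-line arrangements of the kind used
by Ziegler \cite{Zi} and Yuzvinsky \cite{Yu}.

\begin{proof}[Proof of Theorem \ref{thmtwo}]
(i) Name the coordinate vectors of $\R^6$ as $a_1,a_2,a_3,b_1,b_2,b_3$, regard them
as the vertices of $K_{3,3}$, and let $z$ be their sum. For generic real
$\lambda_{ij}$ and $\mu_{ij}$, consider two configurations indexed by the nine edges:
$$X_1:=\{a_i-\lambda_{ij}b_j\},\qquad X_2:=\{a_i-b_j+\mu_{ij}z\}.$$
For a vertex $v$, let $F_v$ be the set of the six edges that miss $v$. The
corresponding vectors are orthogonal to
$$\eta_v:=v\ \text{ in }X_1,\qquad\eta_v:=v-z/6\ \text{ in }X_2.$$

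Any other set of six edges touches all the vertices. It is connected, since a
disconnected subgraph of $K_{3,3}$ that touches all the vertices has at most five
edges. So it consists of a spanning tree and one more edge. It is a basis in both
configurations. Indeed, specialize to $\lambda=1$, $\mu=0$ on the tree, and to
$\lambda=2$, $\mu=1$ on the extra edge. Then the tree spans $z^\perp$, and the sixth
vector is not in $z^\perp$. Two distinct sets $F_v$ share at most four edges. Hence
any five edges extend to a basis, and are independent.

Now add $-k-3$ generic vectors to each configuration, so that $N=6-k$. In both, the
dependent sets of size six are exactly the $F_v$. Thus the two matroids are equal.
Moreover, $\#F_\eta\le5$ unless $\eta$ is a multiple of some $\eta_v$, in which case
$F_\eta=F_v$. The exponent of $p_\eta$ in $\cI_k$ is
$$N-\#F_\eta+k+1=7-\#F_\eta.$$
It equals $1$ for the multiples of the $\eta_v$, and is at least $2$ otherwise. So
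$\cK_k$ contains the constants, and contains a linear form $p_y$ exactly when $y$ is
orthogonal to all the $\eta_v$.

For $X_1$ the vectors $\eta_v$ span $\R^6$. Since $\cK_k$ is closed under
differentiation, it consists of the constants. For $X_2$ they are all orthogonal to
$z$, so $p_z\in\cK_k$. Thus even the dimensions differ.

\smallskip
(ii) Regard the nine-vector configurations $X_1$ and $X_2$ as lying in $\R^7$. Put
$\kappa(X)=3$, and $\kappa=0$ on the other flats. This assignment is solid. Its
defect is $2$, because $m(X)=4$ while $m(F)=7-r(F)$ for $F\ne X$. In Theorem
\ref{thmK}, a flat $G\ne X$ contributes a copy of $\cP(G)$. The flat $X$ contributes,
for $j=0,1,2,3$, copies of
$$\cP(X),\quad\cP(X),\quad\cP_-(X),\quad\cK_{-3}(X),$$
all formed in $\R^6$. Here we used that $\cK_k(X)\subset\cP(X)$ for $k<0$, again by
Theorem \ref{thmK}. All these dimensions are the same for $X_1$ and $X_2$ except the
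last, which differs by (i).

\smallskip
(iii) Let $X=\{x_1,\dots,x_6\}$ be in general position in $\R^3$. Put $\kappa=0$ on
$X$ and on the three flats $\{x_1,x_2\}$, $\{x_3,x_4\}$, $\{x_5,x_6\}$, and
$\kappa=1$ elsewhere. This assignment is incremental. Let $f$ be a form of degree $7$.
The conditions $\deg_{\{x\}}f\le6$, $x\in X$, say that $f=p_Xp_y$ for some vector $y$.
The remaining conditions for $f\in\cK_\kappa$ say that $y$ lies in the span of each
of the three pairs. So the degree $7$ part of $\cK_\kappa$ is nonzero exactly when
these three planes share a line. Both possibilities occur with $X$ in general
position.
\end{proof}

Finally, we show that Theorem \ref{thmP} needs $\kappa(Z)$ to depend only on the span
of $Z$.

\begin{example}\label{exspan}
Let $X$ consist of six pairwise non-parallel vectors in a plane in $\R^3$. Define
$\kappa(Z):=4$ if $X\bks Z$ is one of $\{x_1,x_2\}$, $\{x_3,x_4\}$, $\{x_5,x_6\}$, and
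$\kappa(Z):=0$ for all other subsets. In degree $6$, the space $\cP_\kappa$ agrees with
the ideal generated by the three binary quadrics $p_{x_1}p_{x_2}$, $p_{x_3}p_{x_4}$,
$p_{x_5}p_{x_6}$. Its codimension there is $3$ if the quadrics are linearly
independent, as they are generically. It is $4$ if they are dependent, as are
$t_1^2-t_2^2$, $t_1^2-4t_2^2$ and $t_1^2-9t_2^2$. The matroid is the same in both
cases.
\end{example}

\end{document}
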